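\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfc}{\mathfrak{C}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\pb}{\boldsymbol{p}}
\newcommand{\Pb}{\boldsymbol{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\Ri}{\mathrm{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
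\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of asymptotic completeness for infraparticles in two-dimensional conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dybalski and Tanimoto that every chiral net is asymptotically complete in the generalized sense. The proof needs no information about the spectrum of the mass operator. Its main step is to evaluate a smeared rank-one operator which maps onto a state of almost vanishing energy. With dilations in place of rank-one operators, the argument applies to every two-dimensional conformal net in a vacuum representation, whether or not it is completely rational.
\end{abstract}

\noindent{\small {\bf Keywords:} asymptotic completeness, particle detectors, infraparticles, conformal nets.}

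\section{Introduction}

A quantum field theory is asymptotically complete if all its states can be interpreted in terms of particles. The usual formulation of this property refers to scattering states of particles with sharp masses, so it does not cover infraparticles. For massless theories in two dimensions, Dybalski and Tanimoto \cite{DT13} proposed a formulation which refers only to particle detectors. Their main theorem states that it holds in every chiral net, charged representations included. In this Letter we give a simpler proof of that theorem.

The concept of an infraparticle is due to Schroer \cite{Sch63}, and Buchholz showed that Gauss' law forces it on electric charges \cite{Bu86}. The detectors of Araki and Haag \cite{AH67} remain meaningful in this situation thanks to an estimate from \cite{Bu90}, and they underlie the theory of particle weights \cite{BPS91,Po04}. That theory was used in \cite{DT12} to find infraparticles in charged representations of chiral nets. In massive theories, the convergence of detectors and its relation to asymptotic completeness were later studied by Dybalski and G\'erard \cite{DG14.1,DG14.2} and by Kruse \cite{Kr23}. For chiral nets, the only proof of generalized asymptotic completeness known to us is the original one \cite[Theorem 4.5]{DT13}.

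That proof splits the problem into two problems on the lightlines, and it has four preparatory steps. The joint kernel of the energy-decreasing operators is localized by a method of Buchholz and Fredenhagen \cite{BF82}. The lightlike translations are shown to have absolutely continuous spectrum away from zero. The continuous subspace of the mass operator is identified as a tensor product. (These three steps are Lemmas 4.2 and 4.3 of \cite{DT13}. By Remark 4.4 there, the third one needs only continuity of the spectrum.) Finally, vectors of bounded energy are expanded in suitable product bases \cite[Lemma A.2]{DT12}.

We do not split the problem, and the last three steps become unnecessary. The detectors commute with translations, so they restrict to self-adjoint operators on the relevant spectral subspace, whatever its structure. It remains to see that they have no common null vector there. For this we replace the first step by one formula, equation (\ref{rank-one}) below. From \cite{DT13} we keep the choice of detectors, the use of square-integrability to exclude an eigenvalue, and the idea of concluding by orthogonality. No result of \cite{DT12,DT13} is assumed.

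Section~\ref{framework} contains the definitions needed to state the theorem, which is proved in Section~\ref{chiral}. Section~\ref{conformal} is a supplement: there we remove the assumption of complete rationality from the corollary obtained in \cite{DT13} for conformal nets. Two known facts about detectors, namely the estimate of Buchholz and translation invariance, belong to the general framework and enter both the original proof and ours. We prove them in the Appendix to keep the argument self-contained. The comparison with the scattering theory of waves \cite{Bu75}, made in \cite[Section 3]{DT13}, is independent of the main theorem and is not discussed here.

\section{Detectors and generalized asymptotic completeness}\label{framework}

This section describes the setting of \cite{DT13} and fixes the notation.

\begin{definition}\label{net}
A local net $(\mfa,U)$ on $\real^2$ assigns a von Neumann algebra $\mfa(\mco)$ on a Hilbert space $\hil$ to each open bounded region $\mco\subset\real^2$. The assignment preserves inclusions, and algebras of spacelike separated regions commute. Here $U$ is a strongly continuous unitary representation of $\real^2$ with $U(x)\mfa(\mco)U(x)^*=\mfa(\mco+x)$, whose spectrum is the cone $\{(\omega,\pb)\,|\,\omega\geq|\pb|\}$.
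\end{definition}

Elements of the algebras $\mfa(\mco)$ are called local, and $\mfa$ also denotes the $C^*$-algebra they generate. For $x=(t,\xb)$ we write
\[
U(x)=\e^{i(Ht-\Pb\xb)}=\e^{i(H_+t_++H_-t_-)},\qquad
H_\pm=\frac{H\pm\Pb}{\sqrt2}\geq 0,\qquad t_\pm=\frac{t\mp\xb}{\sqrt2},
\]
and accordingly $\omega_\pm=(\omega\pm\pb)/\sqrt2$. Let $E(\,\cdot\,)$ be the spectral measure of $U$, let $\hil_n=E(\{\omega\leq n\})\hil$, and let $\D=\bigcup_n\hil_n$ be the space of vectors of bounded energy. We set $B(x)=U(x)BU(x)^*$ and abbreviate $B(0,\xb)$ to $B(\xb)$.

An operator $B\in\mfa$ is almost-local if its norm distance from $\mfa(\{|t|+|\xb|<r\})$ decays faster than any power of $r$. Its Arveson spectrum $\Sp B$ is the support of the distribution $(\omega,\pb)\mapsto\int dt\,d\xb\,\e^{-i(\omega t-\pb\xb)}B(t,\xb)$. This set describes the transfer of energy and momentum \cite{Ar82}: for closed $\Delta\subset\real^2$,
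\begin{equation}\label{transfer}
BE(\Delta)\hil\subset E(\overline{\Delta+\Sp B})\hil.
\end{equation}
For $\delta>0$, let $\LL_{\pm,\delta}$ consist of the almost-local $B$ for which $\Sp B$ is a compact subset of $\{\omega_\pm\leq-\delta\}$. For such $B$, for $\Psi\in\hil_n$ and for $w\in L^\infty(\real)$, the estimate of Buchholz (Lemma~\ref{bound}) reads
\begin{align}
\int d\xb\,\|B(\xb)\Psi\|^2&\leq C\|\Psi\|^2,\label{bound-one}\\
\Big\|\int d\xb\,w(\xb)(B^*B)(\xb)\Psi\Big\|^2&\leq C\int d\xb\,|w(\xb)|^2\|B(\xb)\Psi\|^2,\label{bound-two}
\end{align}
where $C$ depends only on $B$ and $n$.

Fix $0<\kappa<1$ and a non-negative $h\in C_0^\infty(\real)$ of integral one, and put $h_T(t)=T^{-\kappa}h(T^{-\kappa}(t-T))$. We take $T$ so large that $\supp h_T\subset[T/2,\infty)$. For $0<\eta<1$, let $f^\eta_+:\real\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$, equal to $1$ on $[\eta,\infty)$, and pointwise increasing as $\eta\to0$. Put $f_-^\eta(\xb)=f_+^\eta(-\xb)$. By the above bounds, each $B\in\LL_{\pm,\delta}$ gives operators on $\D$,
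\begin{equation}\label{detector}
Q_\pm^{T,\eta}(B)=\int dt\,h_T(t)\int d\xb\,f_\pm^\eta(\xb/t)(B^*B)(t,\xb).
\end{equation}
Let $\hat\LL_{\pm,\delta}$ be the set of those $B\in\LL_{\pm,\delta}$ for which
\[
Q^\out_\pm(B)\Psi=\lim_{\eta\to0}\lim_{T\to\infty}Q_\pm^{T,\eta}(B)\Psi
\]
exists for all $\Psi\in\D$. These limits model detectors of outgoing particles which move to the right $(+)$ or to the left $(-)$. They are positive, bounded on each $\hil_n$, and commute with translations (Lemma~\ref{invariance}).

Finally, let $\hil_\cc$ be the orthogonal complement of all the eigenvectors of $H^2-\Pb^2$, and let
\[
\Delta_\eps(e_+,e_-)=\{\,e_+\leq\omega_+\leq e_++\eps,\ \ e_-\leq\omega_-\leq e_-+\eps\,\}.
\]

\begin{definition}[\cite{DT13}]\label{AC}
A local net satisfies generalized asymptotic completeness if, for all $e_+,e_-,\eps>0$, the space $\X=E(\Delta_\eps(e_+,e_-))\hil_\cc$ obeys
\begin{equation}\label{AC-relation}
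\X=\overline{\Span}\,\{\,Q_+^\out(B_+)Q_-^\out(B_-)\X\ |\ B_\pm\in\hat\LL_{\pm,e_\pm}\,\}.
\end{equation}
\end{definition}

\section{Chiral nets}\label{chiral}

Chiral nets are built from two theories on the lightlines. Neither of these is required to contain a vacuum vector, so the charged representations which describe infraparticles are included.

\begin{definition}
A local net $(\A,V)$ on $\real$ assigns a von Neumann algebra $\A(I)$ on a Hilbert space $\K$ to each open bounded set $I\subset\real$. The assignment preserves inclusions, algebras of disjoint sets commute, and $\bigcup_I\A(I)$ is irreducible on $\K$. Here $V$ is a strongly continuous unitary representation of $\real$ with $V(s)\A(I)V(s)^*=\A(I+s)$, whose spectrum is $[0,\infty)$.
\end{definition}

Two such nets $(\A_\Le,V_\Le)$ and $(\A_\Ri,V_\Ri)$ determine a \emph{chiral net} $(\mfa,U)$ on $\hil=\K_\Le\otimes\K_\Ri$. Its translations are $U(x)=V_\Le(t_+)\otimes V_\Ri(t_-)$. The algebra $\mfa(\mco)$ is generated by all $\A_\Le(I)\otimes\A_\Ri(J)$, where $I,J$ are intervals and the double cone $\{t_+\in I,\ t_-\in J\}$ lies in $\mco$.

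For an arbitrary local net on $\real^2$, let $\mfc_\pm$ be the unital $*$-algebra of local operators which commute with $\e^{isH_\mp}$ for all $s$. For $A\in B(\hil)$ and a Schwartz function $\vp\in S(\real)$ we put
\[
A_\pm(\vp)=\int ds\,\vp(s)\,\e^{isH_\pm}A\,\e^{-isH_\pm},\qquad
\hat\vp(\omega)=\int ds\,\vp(s)\,\e^{-i\omega s}.
\]
We write $\vp\in S_\delta$ if $\hat\vp$ has compact support in $[\delta,\infty)$. The proof of the theorem uses two lemmas. The first one says that detectors built from $\mfc_\pm$ converge.

\begin{lemma}\label{convergence}
Let $(\mfa,U)$ be a local net on $\real^2$, and let $B=A_\pm(\vp)$ with $A\in\mfc_\pm$, $\vp\in S_\delta$ and $\delta>0$. Then $B\in\hat\LL_{\pm,\delta}$ and
\begin{equation}\label{expectation}
(\Psi|Q_\pm^\out(B)\Psi)=\int d\xb\,\|B(\xb)\Psi\|^2,\qquad\Psi\in\D.
\end{equation}
\end{lemma}

\begin{proof}
Here and below we treat the sign $(+)$, the other case being its mirror image. As $A$ is local and $\vp$ decays rapidly, $B$ is almost-local. Taking the Fourier transform gives $\Sp B\subset\{-\omega_+\in\supp\hat\vp,\ \omega_-=0\}$, so $B\in\LL_{+,\delta}$. Since $B$ commutes with $\e^{isH_-}$, we have $B(t,\xb)=B(\xb-t)$. Hence, for $\Psi\in\D$,
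\[
\int d\xb\,f_+^\eta(\xb/t)(B^*B)(t,\xb)\Psi=\int d\yb\,f_+^\eta(1+\yb/t)(B^*B)(\yb)\Psi.
\]
As $t\to\infty$, the weight on the right tends pointwise to $1$. By (\ref{bound-one}), (\ref{bound-two}) and dominated convergence, this vector tends in norm to $\int d\yb\,(B^*B)(\yb)\Psi$. Its averages with $h_T$ have the same limit, for every $\eta$.
\end{proof}

The second lemma recovers the operator $\hat\vp(H_\pm)$ from the operators $A_\pm(\vp)$.

\begin{lemma}\label{kernel}
Let $(\mfa,U)$ be a chiral net, $\vp\in S(\real)$ and $\Psi\in\hil$. If $A_\pm(\vp)\Psi=0$ for all $A\in\mfc_\pm$, then $\hat\vp(H_\pm)\Psi=0$.
\end{lemma}

\begin{proof}
For $\Phi\in\hil$, the functional $A\mapsto(\Phi|A_+(\vp)\Psi)$ is normal, being a norm convergent integral of vector functionals. It vanishes on $\mfc_+$, and therefore on $\mfc_+''$. Now $\mfc_+$ contains each $\A_\Le(I)\otimes1$, so $\mfc_+''\supset B(\K_\Le)\otimes1$ by irreducibility. We may thus take $A=|\xi)(\chi|\otimes1$ and $\Phi=\xi\otimes\zeta$, with any $\xi,\chi\in\K_\Le$ and $\zeta\in\K_\Ri$. This gives
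\begin{equation}\label{rank-one}
\int ds\,\vp(s)\,(\xi|V_\Le(s)\xi)\,(\chi\otimes\zeta\,|\,\e^{-isH_+}\Psi)=0.
\end{equation}
Since $0$ is in the spectrum of $V_\Le$, there are unit vectors $\xi_n$ with spectral support in $[0,1/n]$, and $(\xi_n|V_\Le(s)\xi_n)\to1$ for each $s$. By dominated convergence, (\ref{rank-one}) yields $(\chi\otimes\zeta\,|\,\hat\vp(H_+)\Psi)=0$ for all $\chi$ and $\zeta$.
\end{proof}

We can now prove the main theorem of \cite{DT13}.

\begin{theorem}\label{main}
Generalized asymptotic completeness (Definition~\ref{AC}) holds in every chiral net.
\end{theorem}

\begin{proof}
Fix $e_+,e_-,\eps>0$. The projection onto $\hil_\cc$ is $1-\sum_{m\geq0}E(\{\omega^2-\pb^2=m^2\})$, so the projection onto $\X$ belongs to $U(\real^2)''$. By Lemma~\ref{invariance}, every detector
\[
Q_\pm=Q_\pm^\out(B_\pm),\qquad B_\pm\in\hat\LL_{\pm,e_\pm},
\]
therefore restricts to a bounded self-adjoint operator on $\X$. In particular, the right-hand side of (\ref{AC-relation}) is contained in $\X$.

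We claim that the operators $Q_+$ have no common null vector $\Psi\neq0$ in $\X$. Suppose that they all annihilate $\Psi\in\X$. The integrand in (\ref{expectation}) is continuous, so $A_+(\vp)\Psi=0$ for all $A\in\mfc_+$ and $\vp\in S_{e_+}$. By Lemma~\ref{kernel}, $\hat\vp(H_+)\Psi=0$ for all $\vp\in S_{e_+}$. As $H_+\geq e_+$ on $\X$, this means that
\[
H_+\Psi=e_+\Psi.
\]
Now choose $\vp\in S_{e_+/2}$ with $\hat\vp(e_+)=1$, and let $B=A_+(\vp)$ with $A\in\mfc_+$. Then
\[
\|B(\xb)\Psi\|=\|B\,\e^{i\xb H_+/\sqrt2}\Psi\|=\|B\Psi\|
\]
is both constant and square-integrable, so $B\Psi=0$. A second application of Lemma~\ref{kernel} gives $\Psi=\hat\vp(H_+)\Psi=0$. This proves the claim, and the same holds for the operators $Q_-$.

Let $\Psi\in\X$ be orthogonal to the right-hand side of (\ref{AC-relation}). Then $Q_-Q_+\Psi=0$ for all $Q_+$ and $Q_-$. The claim for $(-)$ gives $Q_+\Psi=0$ for all $Q_+$, and the claim for $(+)$ gives $\Psi=0$.
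\end{proof}

\begin{remark}\label{general}
The tensor product structure and irreducibility were used only in Lemma~\ref{kernel}. Thus generalized asymptotic completeness holds in any local net on $\real^2$ for which the implication in that lemma is true for both signs.
\end{remark}

\section{Conformal nets}\label{conformal}

In \cite[Theorem 5.1]{DT13}, generalized asymptotic completeness is derived for completely rational conformal nets. The Hilbert space is decomposed there into finitely many product representations, with the help of \cite{KLM01}. Remark~\ref{general} allows us to dispense with this decomposition, and so with complete rationality.

Let $(\mfa,U)$ be a conformal (that is, diffeomorphism covariant) local net on $\real^2$ in a vacuum representation. We need only the following properties, for which we refer to \cite[Section 2]{KL04}. Spacetime maps are written in the coordinates $(t_+,t_-)$.
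\begin{enumerate}
\item[(a)] $\mfa$ is irreducible. $U$ extends to a unitary representation of the product of two copies of the universal covering of the M\"obius group, and this representation fixes a unit vector $\Omega$.
\item[(b)] $U$ extends further to a strongly continuous projective representation of a group which contains all $g=g_+\times g_-$, where $g_\pm$ are orientation preserving diffeomorphisms of $\real$, smooth at infinity. If $g$ is the identity on a double cone $\mco$, then $U(g)$ commutes with $\mfa(\mco)$.
\item[(c)] If $g_\pm$ are the identity outside of a compact set, then $U(g_+\times\mathrm{id})\in\mfc_+$ and $U(\mathrm{id}\times g_-)\in\mfc_-$.
\end{enumerate}
Property (c) is the inclusion of the Virasoro subnets in the chiral components. Let $D(\lambda)$, $\lambda>0$, be the unitary which represents $(t_+,t_-)\mapsto(\lambda t_+,t_-)$ according to (a). The next lemma rests on a scaling argument of a familiar kind, cf.\ \cite{Ro74}. For the approximation of global symmetries by local ones see also \cite{DDFL87}.

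\begin{lemma}\label{dilations}
$D(\lambda)\in\mfc_+''$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
By the group law, it is enough to consider $\lambda=\e^\tau$ with small $|\tau|$. Let $g_\tau$ be the flow of a smooth, compactly supported vector field on $\real$ which equals $s\,\partial_s$ on $[-2,2]$, and let $G$ be a unitary representing $g_\tau\times\mathrm{id}$. For small $|\tau|$ we have $g_\tau(s)=\lambda s$ on $[-1,1]$ and, by continuity, $c=(\Omega|G\Omega)\neq0$.

The unitaries $G_n=D(n)GD(n)^*$ represent compactly supported diffeomorphisms of the $t_+$-axis, so they lie in $\mfc_+$ by (c). Moreover, $D(\lambda)^*G_n$ represents a map which is the identity for $|t_+|\leq n$. By (b), a weak cluster point of this bounded sequence commutes with $\mfa$, so it is a scalar. The scalar is $c$, because $(\Omega|D(\lambda)^*G_n\Omega)=c$ for all $n$. Hence $cD(\lambda)$ is a weak cluster point of the sequence $G_n$, and belongs to $\mfc_+''$.
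\end{proof}

\begin{theorem}
Generalized asymptotic completeness holds in every conformal net on $\real^2$ in a vacuum representation.
\end{theorem}

\begin{proof}
By Remark~\ref{general}, we only have to verify the implication in Lemma~\ref{kernel}. Suppose that $A_+(\vp)\Psi=0$ for all $A\in\mfc_+$. By normality, as before, this holds for all $A\in\mfc_+''$, and in particular for $A=D(\lambda)$. Since $D(\lambda)^*\e^{isH_+}D(\lambda)=\e^{isH_+/\lambda}$, we get
\[
0=A^*A_+(\vp)\Psi=\int ds\,\vp(s)\,\e^{isH_+/\lambda}\,\e^{-isH_+}\Psi.
\]
The right-hand side tends to $\hat\vp(H_+)\Psi$ as $\lambda\to\infty$. For the sign $(-)$ one uses the dilations of $t_-$.
\end{proof}

\appendix
\section{Auxiliary lemmas}

Both lemmas below concern an arbitrary local net on $\real^2$. The first one is a form of \cite[Lemma 2.2]{Bu90}, and the inductive argument is due to Buchholz.

\begin{lemma}\label{bound}
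Let $B\in\LL_{\pm,\delta}$. Then (\ref{bound-one}) and (\ref{bound-two}) hold. The vector-valued integral in (\ref{bound-two}) exists as a norm limit of integrals over compact intervals.
\end{lemma}

\begin{proof}
Let $\mathcal F_j=E(\{\omega_\pm\leq j\delta\})\hil$. Then $\mathcal F_{-1}=\{0\}$, and $B(\xb)\mathcal F_j\subset\mathcal F_{j-1}$ by (\ref{transfer}). Almost-locality gives $c=\int d\xb\,\|[B,B(\xb)^*]\|<\infty$. Fix a compact interval $K$, and let $q_j$ be the supremum of $N=\int_Kd\xb\,\|B(\xb)\Psi\|^2$ over $\Psi\in\mathcal F_j$ with $\|\Psi\|\leq1$. For such $\Psi$ put $\Psi_{\xb}=B(\xb)\Psi\in\mathcal F_{j-1}$. Since $N=(\Psi|\int_Kd\xb\,B(\xb)^*\Psi_{\xb})$, we have
\begin{align*}
N^2&\leq\Big\|\int_Kd\xb\,B(\xb)^*\Psi_{\xb}\Big\|^2\\
&=\int_{K\times K}d\xb\,d\yb\,\Big\{(B(\yb)\Psi_{\xb}|B(\xb)\Psi_{\yb})+(\Psi_{\xb}|[B(\xb),B(\yb)^*]\Psi_{\yb})\Big\}\\
&\leq q_{j-1}N+cN.
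\end{align*}
In the last step we applied $ab\leq(a^2+b^2)/2$ to the norms of the two vectors in each term. Thus $q_j\leq q_{j-1}+c$, and so $q_j\leq(j+1)c$ for every $K$. Each $\hil_n$ lies in some $\mathcal F_j$, which proves (\ref{bound-one}).

Let $\Psi\in\hil_n$, and let $w$ have compact support. By (\ref{transfer}) and the compactness of $\Sp B=-\Sp B^*$, the vector $\Theta=\int d\xb\,w(\xb)(B^*B)(\xb)\Psi$ lies in some $\hil_m$, where $m$ depends only on $B$ and $n$. We have
\[
\|\Theta\|^2=\int d\xb\,w(\xb)\,(B(\xb)\Theta|B(\xb)\Psi).
\]
The Cauchy--Schwarz inequality and (\ref{bound-one}), applied to $\Theta$, give (\ref{bound-two}). For general $w$, this bound shows that the truncated integrals are Cauchy, and it passes to their limit.
\end{proof}

The second lemma corresponds to \cite[Lemma A.1]{DT13}; see also \cite[Proposition 3.9]{Po04}.

\begin{lemma}\label{invariance}
Let $B\in\hat\LL_{\pm,\delta}$ and let $\Delta\subset\real^2$ be compact. Then $Q_\pm^\out(B)E(\Delta)$ is a bounded positive operator which commutes with $U$.
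\end{lemma}

\begin{proof}
For a bounded smooth function $k$ on $\real^2$, compactly supported in $t$, put $\|k\|_*=\int dt\,\sup_{\xb}|k(t,\xb)|$. Time translations preserve $E(\Delta)\hil$, so Lemma~\ref{bound} gives
\[
\Big\|\int dt\int d\xb\,k(t,\xb)(B^*B)(t,\xb)E(\Delta)\Big\|\leq C\|k\|_*.
\]
The operator (\ref{detector}) has the weight $k_T(t,\xb)=h_T(t)f_\pm^\eta(\xb/t)$, and $\|k_T\|_*\leq1$. This proves boundedness. The derivative of $f_\pm^\eta$ has compact support, so $|\nabla k_T(t,\xb)|\leq|h_T'(t)|+C_\eta h_T(t)/t$. Hence, for fixed $a\in\real^2$ and $\eta$,
\[
\|k_T(\,\cdot\,-a)-k_T\|_*\leq|a|\,\|\nabla k_T\|_*=O(T^{-\kappa}).
\]
Conjugation with $U(a)$ replaces $k_T$ by $k_T(\,\cdot\,-a)$, so $Q_\pm^\out(B)E(\Delta)$ commutes with $U(a)$. It therefore equals $E(\Delta)Q_\pm^\out(B)E(\Delta)$, which is positive because $k_T\geq0$.
\end{proof}

\end{document}
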